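\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\per}{Per}

\title{A direct construction of $t$-wise uniform permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finucane, Peled and Yaari constructed a $t$-wise uniform set of at most $t^{2n}$ permutations on $n$ objects, for $n$ and $t+1\ge4$ powers of two. We give a short proof of their theorem that uses no recursion for $t$-wise uniform sets and never composes two permutations. A permutation is written as a binary tree of numbered bisections, and we keep those permutations for which the numbers on each level form a polynomial of low degree. A different choice of the numbers lowers the bound to $(54t)^n$.
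\end{abstract}

\section{Introduction}

A set of permutations is $t$-wise uniform if an observer who sees the images of only $t$ points cannot tell a random member of the set from a random member of $S_n$. Formally:

\begin{definition}
Let $t\le n$. A non-empty set $T\subseteq S_n$ is \emph{$t$-wise uniform} if a uniformly chosen $\sigma\in T$ satisfies
\begin{equation}\label{eq:def}
\Pr\big(\sigma(i_1)=j_1,\ldots,\sigma(i_t)=j_t\big)=\frac{1}{n(n-1)\cdots(n-t+1)}
\end{equation}
whenever $i_1,\ldots,i_t\in[n]$ are distinct and $j_1,\ldots,j_t\in[n]$ are distinct.
\end{definition}

We write $\per(n,t)$ for the least size of such a set and, following \cite{FPY}, put $\per(n,t)=n!$ for $t>n$.

Cyclic, affine and projective groups give small examples for $t\le3$. Kaplan, Naor and Reingold \cite{KNR} built small sets that satisfy \eqref{eq:def} approximately, and asked for exact constructions for larger $t$. Martin and Sagan \cite{MS} had shown how to join two $t$-wise uniform sets by means of a block design, obtaining for each fixed $t$ sets whose density in $S_n$ tends to zero. Kuperberg, Lovett and Peled \cite{KLP} proved that $\per(n,t)\le(cn)^{ct}$ for a universal constant $c$, by a probabilistic argument that does not exhibit the sets. Our subject is the following theorem, which Finucane, Peled and Yaari proved by an explicit construction.

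\begin{theorem}[\cite{FPY}]\label{thm:main}
Let $n=2^m$ and $t=2^\ell-1$, where $m\ge1$ and $\ell\ge2$ are integers. Then $\per(n,t)\le t^{2n}$.
\end{theorem}

The proof in \cite{FPY} splits the objects into two halves and permutes these by $\tau\circ\sigma$ and $\tau$, where $\tau$ and $\sigma$ have different degrees of uniformity. Most of the work lies in showing that these two dependent permutations look independent on few inputs, which is done by classifying the coincidences among their prescribed values. The resulting recursion in $n$ and $t$ is then solved by induction, with a separate induction for $t=3$.

We keep the repeated halving, but perform each split in two steps.
\begin{description}
\item[Step 1.] Cut the current set into two equal halves, without ordering them. The number of this bisection in a fixed list is the \emph{label} of the split.
\item[Step 2.] Decide by a \emph{coin} which half comes first.
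\end{description}
The coins are cheap, since there are only $n-1$ of them, so we leave them fully independent. Now follow $t$ objects through the splits. For an object that is alone in its current set the label is irrelevant, as the coin sends it to either side with probability $1/2$. On each level at most $t/2$ sets contain two or more of the objects. So it is enough that the labels on each level be $\lfloor t/2\rfloor$-wise independent (Section~\ref{sec:reduction}). Labels are just residues modulo an integer, and the values of a random polynomial have the required independence. Theorem~\ref{thm:main} then follows by counting coefficients (Section~\ref{sec:construction}).

The proof is self-contained, and its ingredients have familiar sources. Trees of splits are a standard way to generate permutations; see, for example, Granboulan and Pornin \cite{GP}. Our polynomials form Reed--Muller codes over $\Z_q$, and for $q=2$ Lemma~\ref{lem:poly} is the classical bound on their dual distance \cite[Chapter~13]{MacS}. These codes arise by iterating the $(u|u+v)$ construction, which is also the origin, by way of \cite{BGP}, of the pair $(\tau\circ\sigma,\tau)$ in \cite{FPY}. The simplification comes from separating labels from coins and imposing the dependence on the labels, level by level, so that no lemma about dependent permutations is needed.

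This separation also allows other codes to be substituted. In Section~\ref{sec:arrays}, which is not needed for Theorem~\ref{thm:main}, we use this freedom to get a better bound for large $t$.

\begin{theorem}\label{thm:better}
If $n$ is a power of two and $2\le t\le n$, then $\per(n,t)\le(54t)^n$.
\end{theorem}

\section{The reduction}\label{sec:reduction}

Let $n=2^m$, and regard a permutation as a bijection $\sigma\colon[n]\to\{0,1\}^m$. For a binary word $v$ of length $d\le m$, let $X_v$ be the set of those $i$ for which $\sigma(i)$ begins with $v$. Thus $|X_v|=n/2^d$, and for $d<m$ the set $X_v$ is split into the halves $X_{v0}$ and $X_{v1}$.

A set of size $n/2^d$ has
\[
q_d=\frac12\binom{n/2^d}{n/2^{d+1}}\le 2^{n/2^d}
\]
unordered bisections into equal halves. Number them by the elements of $\Z_{q_d}$, say in lexicographic order. For $v\in\{0,1\}^d$ with $d<m$, the \emph{label} $f_d(v)\in\Z_{q_d}$ is the number of the bisection $\{X_{v0},X_{v1}\}$ of $X_v$, and the \emph{coin} at $v$ is the bit that tells which of $X_{v0},X_{v1}$ contains $\min X_v$. Starting from $[n]$ and splitting downwards, we see that every choice of the functions $f_d\colon\{0,1\}^d\to\Z_{q_d}$ and of the $n-1$ coins comes from exactly one permutation.

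\begin{definition}
A non-empty set $F$ of functions $\{0,1\}^d\to\Z_q$ has \emph{strength} $s$ if the values of a uniformly chosen $f\in F$ at any $s$ or fewer distinct words are independent and uniform in $\Z_q$.
\end{definition}

\begin{proposition}\label{prop:main}
Let $t\le n$. For $0\le d<m$, let $F_d$ be a set of functions $\{0,1\}^d\to\Z_{q_d}$ of strength $\lfloor t/2\rfloor$. Then
\[
T=\{\sigma\,:\,f_d\in F_d\text{ for all }d\}
\]
is a $t$-wise uniform set of size $2^{n-1}\prod_d|F_d|$.
\end{proposition}

\begin{proof}
The correspondence above gives the size of $T$. It also shows that for a uniform $\sigma\in T$ the functions $f_d\in F_d$ and the coins are all uniform and independent.

Fix distinct $j_1,\ldots,j_t\in\{0,1\}^m$, and let $a_v$ be the number of them that begin with $v$. For $v$ of length $d<m$, let $p_v$ be the probability that a uniformly random half of a set of size $n/2^d$ contains $a_{v0}$ given elements and avoids $a_{v1}$ other given elements.

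Take distinct $i_1,\ldots,i_t\in[n]$, and let $E_d$ be the event that $\sigma(i_k)$ and $j_k$ agree in their first $d$ bits for every $k$. Condition on any outcome of the labels and coins at words shorter than $d$ for which $E_d$ holds. For each $v\in\{0,1\}^d$ this fixes $X_v$, which contains exactly $a_v$ of the $i_k$. The event $E_{d+1}$ requires, for each such $v$, that a specified $a_{v0}$ of these go to $X_{v0}$ and the other $a_{v1}$ go to $X_{v1}$.
\begin{itemize}
\item If $a_v\le1$ then, whatever $f_d$ is, the coin at $v$ meets this requirement with probability $p_v$ (which is $1$ or $1/2$).
\item At most $\lfloor t/2\rfloor$ words $v\in\{0,1\}^d$ have $a_v\ge2$. Their labels are therefore independent and uniform, so their sets $X_{v0}$ are independent, uniformly random halves of the sets $X_v$.
\end{itemize}
Averaging first over the coins at the words with $a_v\le1$, and then over $f_d$ and the other coins, gives $\Pr(E_{d+1})=\Pr(E_d)\prod_{v\in\{0,1\}^d}p_v$. Hence
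\[
\Pr\big(\sigma(i_1)=j_1,\ldots,\sigma(i_t)=j_t\big)=\Pr(E_m)=\prod_{|v|<m}p_v .
\]
The product does not depend on $i_1,\ldots,i_t$. So all $n(n-1)\cdots(n-t+1)$ possible preimages of $(j_1,\ldots,j_t)$ are equally likely, which is \eqref{eq:def}.
\end{proof}

\section{The construction}\label{sec:construction}

We now choose the sets $F_d$. A \emph{polynomial of degree at most $r$} is a function $\{0,1\}^d\to\Z_q$ of the form
\[
f(x)=\sum_{A\subseteq[d],\ |A|\le r}c_A\prod_{i\in A}x_i,\qquad c_A\in\Z_q .
\]

\begin{lemma}\label{lem:poly}
For all $q\ge1$ and $d,r\ge0$, the set of polynomials of degree at most $r$ has strength $2^{r+1}-1$.
\end{lemma}

\begin{proof}
Let $V\subseteq\{0,1\}^d$ with $1\le|V|<2^{r+1}$. Start with $V$ and, while more than one word remains, pick a coordinate $i$ in which the remaining words do not all agree, and keep only those with the rarer value of $x_i$ (either value in case of a tie). Each step keeps at most half of the words, so after at most $r$ steps a single word $v$ is left. The product $g$ of the corresponding factors $x_i$ or $1-x_i$ has degree at most $r$, equals $1$ at $v$, and vanishes on $V\setminus\{v\}$.

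If $f$ is a uniform polynomial of degree at most $r$, then so is $f+cg$ for every $c\in\Z_q$. Thus $f(v)$ is uniform given the values of $f$ on $V\setminus\{v\}$, and the lemma follows by induction on $|V|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $t>n$ then $n!\le t^{2n}$, so assume $t\le n$. Let $F_d$ consist of the polynomials $\{0,1\}^d\to\Z_{q_d}$ of degree at most $\ell-2$. By Lemma~\ref{lem:poly} it has strength $2^{\ell-1}-1=\lfloor t/2\rfloor$, so the set $T$ of Proposition~\ref{prop:main} is $t$-wise uniform.

A member of $F_d$ has $\sum_{j=0}^{\ell-2}\binom dj$ coefficients, each taking at most $2^{n/2^d}$ values. Putting $x=1/2$ in $\sum_{d\ge0}\binom djx^d=x^j/(1-x)^{j+1}$ gives $\sum_{d\ge0}\binom dj2^{-d}=2$ for every $j$. Therefore
\[
\log_2|T|\le n+n\sum_{j=0}^{\ell-2}\sum_{d\ge0}\binom dj2^{-d}=(2\ell-1)n .
\]
That is, $|T|\le\big((t+1)^2/2\big)^n$, and $(t+1)^2/2\le t^2$ because $t\ge3$.
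\end{proof}

The construction is explicit: from the coefficients and the coins one evaluates the labels and performs the splits they name. For $t=3$ the polynomials are constants, so the rule is simply to use the same label throughout each level.

\section{The connection with orthogonal arrays}\label{sec:arrays}

The tables of values of a set of functions of strength $s$ form an \emph{orthogonal array} of strength $s$. Proposition~\ref{prop:main} thus turns any orthogonal arrays without repeated rows, over alphabets of sizes $q_0,\ldots,q_{m-1}$, into a $t$-wise uniform set. See Harvey and Sahami \cite{HS} for the theory of such arrays over general alphabets. Theorem~\ref{thm:better} needs only Varshamov's greedy construction \cite[Chapter~1]{MacS} and the usual product over prime factors.

\begin{proof}[Proof of Theorem~\ref{thm:better}]
Let $s=2^a$ be the largest power of two not exceeding $t$, so that $s\ge\lfloor t/2\rfloor$. For $d<a+3$ let $F_d$ consist of all functions. Then $|F_d|\le 2^n$.

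Now let $d=a+u$ with $u\ge3$, and put $\rho=s(u+3)$. For a prime $p$, choose vectors $y_v\in\F_p^\rho$, $v\in\{0,1\}^d$, one at a time, each outside the span of every set of fewer than $s$ earlier vectors. This is possible because the number of excluded vectors is at most
\[
p^s\sum_{j<s}\binom{2^d}{j}\le p^s\Big(\frac{e2^d}{s}\Big)^s<p^s\,2^{s(u+2)}\le p^\rho .
\]
Any $s$ of the $y_v$ are linearly independent, so the functions $v\mapsto\langle c,y_v\rangle$, $c\in\F_p^\rho$, form a set of strength $s$ and size at most $p^\rho$.

Write $q_d$ as a product of primes, with repetitions, and identify $\Z_{q_d}$ as a set with the product of the corresponding fields. Choosing one such function independently for each factor gives a set $F_d$ of strength $s$ with $|F_d|\le q_d^{\rho}\le2^{n(u+3)/2^u}$. Proposition~\ref{prop:main} now yields a $t$-wise uniform set $T$ with
\[
\frac{\log_2|T|}{n}\le1+(a+3)+\sum_{u\ge3}\frac{u+3}{2^u}=a+\frac{23}{4}\le\log_2(54t).\qedhere
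\]
\end{proof}

\section{Directions for future work}

Since $\per(n,n)=n!\ge(n/e)^n$, a bound of the form $(Ct^\alpha)^n$ valid for all $t\le n$ must have $\alpha\ge1$. For small $t$, however, both theorems are far from the existence result of \cite{KLP}. Better orthogonal arrays cannot close this gap, because the coins and the very first label each take exponentially many values. It is natural to try coins of limited independence, together with the suggestion of \cite{FPY} to replace the list of all bisections by a small block design.

It would also be interesting to find an equally short treatment of general $n$. When the two parts of a split have different sizes they cannot be exchanged, and the coin needs a substitute.

\end{document}
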